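\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\End}{End}
\newcommand{\real}{\mathbb R}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calD}{\mathcal D}
\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title[Geodesics and semi-rigid curves]{Geodesics and semi-rigid curves on infinite-dimensional sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

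\begin{document}

\begin{abstract}
Grong, Markina and Vasil'ev stated that a sub-Riemannian geodesic on a convenient manifold is normal or semi-rigid. We determine the range of this alternative and sharpen it there. For a distribution of finite codimension with an arbitrary weak metric, a geodesic that is not normal has an abnormal lift which annihilates all brackets up to the order at which the lift detects a motion of the endpoint. The same proof removes the corank one assumption from the higher-order Goh conditions of Boarotto, Monti and Socionovo. For bracket generating distributions of finite codimension, we show that the semi-rigid curves are exactly the singular ones. In infinite codimension the alternative fails: we construct a step two structure on a Hilbert Lie group with a minimizer that is neither normal, nor singular, nor semi-rigid. As an application, all geodesics of the standard distributions on $\Diff S^1$ and the Virasoro-Bott group are normal.
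\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which curves can be critical points of the energy on a sub-Riemannian manifold $(M,\calH,\mathbf h)$ modeled on a convenient vector space. Here $\calH$ is a complemented sub-bundle of $TM$ carrying a weak metric $\mathbf h$, and only curves tangent to $\calH$ compete. The critical points are called geodesics.

In finite dimensions a minimizer is normal or singular, and the second case does occur \cite{Mon94,Mon}. A minimizer that is not normal has an abnormal lift annihilating the brackets of length two. This is the Goh condition \cite{Goh,ASar,AS}. Conditions of order three were found in \cite{BMP}. Boarotto, Monti and Socionovo \cite{BMS} reached every order for minimizers of corank one at which the endpoint map is sufficiently degenerate, and they left arbitrary corank as a problem.

The infinite-dimensional theory was set up by Grong, Markina and Vasil'ev \cite{GMV}. They call a curve semi-rigid if one of its infinitesimal variations is not tangent to a true variation. Their main theorem \cite[Theorem~1]{GMV} states that every geodesic is semi-rigid or normal, provided that $\mathbf h$ extends to a Riemannian metric which is constant in a bundle chart, that a certain adjoint exists, and that a linear Cauchy problem is uniquely solvable. Later, Arguill\`ere and Tr\'elat \cite{AT,Ar} pointed out a third kind of minimizers, called elusive, which are neither normal nor abnormal because the differential of the endpoint map has a proper dense range. This alone does not contradict \cite{GMV}, since an elusive curve may be semi-rigid.

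Our results are arranged as follows. Section~2 contains definitions and two examples. In Section~3 the distribution has finite codimension, and none of the above provisos is imposed. We prove that a curve meeting a point where $\calH$ is bracket generating is semi-rigid if and only if it is singular (Theorem~\ref{th:semirigid}). One implication goes back to Bryant and Hsu \cite{BH}, and the other appears to be new even in finite dimensions. The main result, Theorem~\ref{th:main}, says that a geodesic which is not normal satisfies, besides being semi-rigid, the Goh conditions up to a sharp order. Its corank is arbitrary, and it need not minimize. In particular, in step two the semi-rigid alternative disappears. The argument also applies to non-smooth minimizers in finite dimensions, where it solves the problem from \cite{BMS} (Theorem~\ref{th:finite} and Corollary~\ref{cor:BMS}).

Finite codimension cannot be dispensed with. The alternative fails for every infinite-dimensional Fr\'echet space taken as the fiber of the complement (Proposition~\ref{prop:frechet}). In Section~4 we show that it fails even for a global minimizer of a strong left-invariant metric of step two on a Hilbert Lie group. Thus \cite[Theorems~1 and~3]{GMV} are not true in their stated generality. The examples studied in \cite{GMV} have finite codimension, and in Section~5 we show that all their geodesics are normal and list their semi-rigid curves.

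\section{Motivation}

We begin with notation. Manifolds, kinematic tangent bundles and smoothness are understood as in \cite{KM}. Curves are defined on $I=[0,1]$ and are smooth unless we say otherwise. We fix a splitting $TM=\calH\oplus\calV$ with typical fibers $\calH_0$ and $\calV_0$, and call $\dim\calV_0$ the \emph{codimension} of $\calH$. Let $\calH^k_m$ be the span of the vectors $[X_1,[X_2,\dots,X_j]](m)$, $1\le j\le k$, where the $X_i$ are sections of $\calH$ near $m$. The distribution is \emph{bracket generating} at $m$ if $\bigcup_k\calH_m^k=T_mM$.

Let $\gamma$ be a horizontal curve, that is, $\dot\gamma\in\calH$. A \emph{deformation} of $\gamma$ is a smooth family $\gamma^s$ of horizontal curves, with $s$ near $0\in\real$, such that $\gamma^0=\gamma$ and $\gamma^s(0)=\gamma(0)$. It is a \emph{variation} if also $\gamma^s(1)=\gamma(1)$. The fields $\partial_s\gamma^s|_{s=0}$ of all variations form a subset $\Var_\calH(\gamma)$ of the space $\Vect^{fix}(\gamma)$ of vector fields along $\gamma$ that vanish at both ends. Put
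$$E(\gamma)=\frac12\int_0^1\mathbf h(\pr_\calH\dot\gamma,\pr_\calH\dot\gamma)\,dt$$
for all curves, and write $dE$ for the first variation at $\gamma$. The curve $\gamma$ is a \emph{geodesic} if $dE$ vanishes on $\Var_\calH(\gamma)$.

In a bundle chart of $\calV$, the projection $\pr_\calV$ is a $\calV_0$-valued one-form $\omega$. The linearization of the constraint $\omega(\dot\gamma)=0$ is
$$\calD Z=\partial_t\,\omega(Z)-d\omega(\dot\gamma,Z),$$
a well-defined section of $\gamma^*\calV$. Let $\Vect^{fix}_\calH(\gamma)$ be the kernel of $\calD$ in $\Vect^{fix}(\gamma)$. It contains $\Var_\calH(\gamma)$, and $\gamma$ is \emph{semi-rigid} if the inclusion is proper. These are the notions of geodesic and semi-rigid curve used in \cite{GMV}.

\begin{definition}
A multiplier is a smooth field $\lambda$ of covectors along $\gamma$ annihilating $\calH$. The curve $\gamma$ is normal if, for some multiplier,
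\begin{equation}\label{eq:mult}
\lambda_0\,dE(Z)+\int_0^1\lambda(\calD Z)\,dt=0\qquad\text{for all }Z\in\Vect^{fix}(\gamma)
\end{equation}
holds with $\lambda_0=1$. A multiplier satisfying \eqref{eq:mult} with $\lambda_0=0$ is an abnormal lift. The dimension of the space of abnormal lifts is the corank of $\gamma$, and $\gamma$ is singular if its corank is positive.
\end{definition}

Normal curves are clearly geodesics. Another choice of $\calV$ changes $dE$ by a term that can be absorbed in $\lambda$, so the definition depends only on $(\calH,\mathbf h)$.

\begin{remark}\label{rem:GMV}
With the assumptions and notation of \cite[Section~3.4]{GMV}, we have $dE(Z)=\int_0^1\langle u,\Xi_\gamma Z\rangle\,dt$ and $\calD Z=\pr_{\calV_0}\Xi_\gamma Z$, where $u=\theta(\dot\gamma)$. For a multiplier of the form $\langle\lambda(t),\cdot\rangle$, integration by parts turns \eqref{eq:mult} with $\lambda_0=1$ into
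$$\partial_t(u+\lambda)=-a^\top(u,u+\lambda).$$
This is the normal geodesic equation of \cite{GMV}. Its solutions are therefore normal in our sense. The converse holds in finite codimension, where all multipliers have this form.
\end{remark}

\begin{definition}
The order $\ord\lambda$ of an abnormal lift is the least $k\ge1$ for which some deformation satisfies
$$\gamma^s(1)=\gamma(1)+s^kv+o(s^k),\qquad\lambda(1)(v)\ne0.$$
If there is no such $k$, then $\ord\lambda=\infty$.
\end{definition}

The expansion is taken in a chart, but the vector $v\in T_{\gamma(1)}M$ is independent of it. The next two examples indicate what can be true.

\subsection{Distributions of Martinet type}\label{sec:martinet}
The following is a variant of Montgomery's example \cite{Mon94}. For even $k\ge2$, consider on $\real^3$
$$\calH=\ker(dz-y^kdx),\qquad\mathbf h=e^{2y}dx^2+dy^2,\qquad\gamma(t)=(t,0,0).$$
A variation satisfies $\int_0^1(y^s)^k\dot x^s\,dt=0$, so $y^s=0$ for small $s$, and $\gamma$ is a geodesic. Take $\calV=\spn\partial_z$. For $Z=(\chi,\xi,\zeta)\in\Vect^{fix}(\gamma)$ we get $\calD Z=\dot\zeta$ and $dE(Z)=\int_0^1\xi\,dt$, so $\gamma$ is not normal. Its abnormal lifts are the multiples of $dz$. Every deformation has $z^s(1)=O(s^k)$, and $x^s=t$, $y^s=st(1-t)$ shows that $\ord dz=k$. Along $\gamma$, the form $dz$ annihilates $\calH^k$ but not $\calH^{k+1}$.

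\subsection{Infinitely many constraints}
Infinitely many moment conditions can freeze a curve already at the first order.

\begin{proposition}\label{prop:frechet}
For every infinite-dimensional Fr\'echet space $\calV_0$, there is a sub-Riemannian structure of rank two on $\real^2\times\calV_0$ with a geodesic that is neither semi-rigid nor normal.
\end{proposition}

\begin{proof}
By induction and the Hahn-Banach theorem, choose vectors $e_n\in\calV_0$ and continuous functionals $f_n$, $n\ge0$, with $f_m(e_n)=\delta_{mn}$. After rescaling, $e_n\to0$. Put $c(x)=\sum_nx^ne_n/n!$, and let $\phi\in C^\infty(\real)$ be non-analytic on $(0,1)$. Define
$$\calH=\ker\big(dz-y\,c(x)\,dx\big),\qquad\mathbf h=e^{2y\phi(x)}dx^2+dy^2,\qquad\gamma(t)=(t,0,0).$$
For $Z=(\chi,\xi,\zeta)\in\Vect^{fix}(\gamma)$ we have $\calD Z=\dot\zeta-\xi c$ and $dE(Z)=\int_0^1\phi\xi\,dt$. If $\calD Z=0$, then $\int_0^1\xi c\,dt=0$. Applying the $f_n$, we see that all moments of $\xi$ vanish, so $Z=(\chi,0,0)$. Such a field comes from the variation $\gamma+sZ$ and has $dE(Z)=0$. Hence $\gamma$ is a geodesic and is not semi-rigid. Finally, \eqref{eq:mult} with $\lambda_0=1$ would force $\lambda$ to be constant and $\phi=\lambda\circ c$ on $I$, which is analytic.
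\end{proof}

\section{Manifolds with finitely many constraints}

In Sections~\ref{sec:chart}--\ref{sec:main}, the distribution $\calH$ has finite codimension $c$, and $\gamma$ is a fixed horizontal curve. We will only solve differential equations in $\real^c$, so no flows on $M$ are needed.

\subsection{Local viewpoint through a moving chart}\label{sec:chart}

\begin{lemma}\label{lem:chart}
There is a diffeomorphism $(t,q)\mapsto(t,\Psi_t(q))$ from an open neighborhood of $I\times\{0\}$ in $I\times(\calH_0\times\real^c)$ onto an open subset of $I\times M$ such that $\Psi_t(0)=\gamma(t)$, and $d_0\Psi_t$ maps $\calH_0$ onto $\calH_{\gamma(t)}$ and $\real^c$ onto $\calV_{\gamma(t)}$. It can be chosen so that $t\mapsto\Psi_t(x(t),z(t))$ is horizontal exactly when
\begin{equation}\label{eq:system}
\dot z=f(t,x,z)+g(t,x,z)\dot x,
\end{equation}
where $f$ and $g$ are smooth, and $f$, $\partial_zf$, $g$ vanish at $(t,0,0)$.
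\end{lemma}

\begin{proof}
For $t$ in a short interval, bundle charts of $\calH$ and $\calV$ give isomorphisms $L_t\colon\calH_0\times\real^c\to T_{\gamma(t)}M$ that respect the splittings. In a chart of $M$, put $\Psi_t(q)=\gamma(t)+L_tq$. Suppose that $\Psi$ and $\Psi'$ have the properties in the first sentence over two overlapping intervals, the second lying further to the right. Choose $\tau$ inside the overlap, and a smooth map $\chi$ from the second interval to the overlap which is the identity near $\tau$. The family
$$\Psi'_t\circ(\Psi'_{\chi(t)})^{-1}\circ\Psi_{\chi(t)}$$
has the same properties, and it is a restriction of $\Psi_t$ for $t$ near $\tau$. We use it to continue $\Psi$ beyond $\tau$. Finitely many such steps cover $I$.

The map $\pr_\calV\partial_z\Psi_t$ acts between $c$-dimensional spaces and is invertible at $q=0$. Shrink the neighborhood so that it is invertible everywhere. Solving $\pr_\calV(\partial_t\Psi+\partial_x\Psi\,\dot x+\partial_z\Psi\,\dot z)=0$ for $\dot z$ gives \eqref{eq:system}, with $f$ and $g$ vanishing at $(t,0,0)$. The substitution $z=P(t)\tilde z$, where $\dot P=\partial_zf(t,0,0)P$ and $P(0)$ is the identity, removes $\partial_zf(t,0,0)$.
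\end{proof}

Let $\calX$ be the space of smooth curves $x\colon I\to\calH_0$ with $x(0)=x(1)=0$. Define $F(x)=z(1)$, where $z$ solves \eqref{eq:system} with $z(0)=0$. On any smooth finite-parameter family in $\calX$ through $0$, the map $F$ is defined and smooth near $0$, by the theory of ordinary differential equations in $\real^c$. The variations of $\gamma$ are the smooth families $x^s\in\calX$ with $x^0=0$ and $F(x^s)=0$. The differential of $F$ at $0$ is
$$A\xi=\int_0^1J(t)\xi(t)\,dt,\qquad J(t)=\partial_xf(t,0,0).$$
Write $K=\ker A$ and $R=A(\calX)\subseteq\real^c$.

{\sc Observation I.} For a field $Z=(\xi,\zeta)$ along $\gamma$, we have $\calD Z=\dot\zeta-J\xi$. Thus $Z\mapsto\xi$ identifies $\Vect_\calH^{fix}(\gamma)$ with $K$. Testing \eqref{eq:mult} first with $\zeta$ and then with $\xi$, we find that the abnormal lifts are the constant covectors $\lambda\in(\real^c)^*$ annihilating $R$, or equivalently, satisfying $\lambda J(t)\equiv0$. The field of any deformation has $\lambda\zeta(1)=\int_0^1\lambda J\xi\,dt=0$. Hence always $\ord\lambda\ge2$.

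{\sc Observation II.} Integration by parts gives $dE(Z)=\int_0^1(\alpha_1\xi+\alpha_2\zeta)\,dt$ on $\Vect^{fix}(\gamma)$, with smooth curves of functionals $\alpha_1,\alpha_2$. If $\alpha$ is a primitive of $\alpha_2$, then
$$dE(Z)+\int_0^1\alpha(\calD Z)\,dt=\int_0^1(\alpha_1-\alpha J)\xi\,dt=:\ell(\xi).$$
So $dE=\ell$ on $K$. If $\ell|_K=0$, then $\ell=pA$ for some $p\in(\real^c)^*$, and $\lambda=\alpha+p$ satisfies \eqref{eq:mult} with $\lambda_0=1$. Therefore $\gamma$ is normal if and only if $\ell|_K=0$.

\subsection{Brackets and fast loops}
For fixed $t$, the distribution is spanned in the chart $\Psi_t$ by the fields $X_e=(e,g(t,x,z)e)$, $e\in\calH_0$. Their brackets have no $x$-component. For $k\ge2$, write
$$[X_{e_1},[X_{e_2},\dots,X_{e_k}]](0)=\big(0,\beta^t(e_1,\dots,e_k)\big).$$
Let $R_1=R$, and let $R_k$ be the span of $R_{k-1}$ and of all $\beta^t(e_1,\dots,e_k)$ with $t\in I$, $e_i\in\calH_0$.

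\begin{lemma}\label{lem:brackets}
An abnormal lift annihilates $\calH^k_{\gamma(t)}$ for all $t$ if and only if it annihilates $R_k$.
\end{lemma}

\begin{proof}
Fix $t$, and let $Y(e_1,\dots,e_j;q)$ be the value of $[X_{e_1},[\dots,X_{e_j}]]$ at $q$. It is smooth, and multilinear in the $e_i$. Say that a field $q\mapsto Y(e_1(q),\dots,e_j(q);q)$ with smooth $e_i(q)$ has type $j$. The horizontal fields are those of type $1$. By the chain rule, the bracket of fields of types $1$ and $j$ is a finite sum of fields of types $j+1$, $j$ and $1$. By induction, $\calH^k_{\gamma(t)}$ is spanned by the vectors $Y(e_1,\dots,e_j;0)$ with $j\le k$.
\end{proof}

We reach the directions $\beta^t$ by running through small loops in a very short time. Variations concentrated near one instant are a classical tool for Goh conditions, see \cite{AS,BMS}, and instantaneous commutators are used in impulsive control, see \cite{AMR}.

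A \emph{loop} is a smooth map $\eta$ from $\real$ to a finite-dimensional subspace of $\calH_0$, supported in $(0,1)$. For $t_0\in(0,1)$ and small $\eps>0$, put $\eta[t_0,\eps](t)=\eta((t-t_0)/\eps)$. The formulas for $A$ and $\ell$ show that
\begin{equation}\label{eq:small}
A\eta[t_0,\eps]\to0,\qquad\ell(\eta[t_0,\eps])\to0\qquad\text{as }\eps\to0.
\end{equation}
Let $\Theta^t(\eta,x)$ be the map $z(0)\mapsto z(1)$ defined by $dz/d\tau=g(t,x+\eta(\tau),z)\eta'(\tau)$. The reversed loop $\bar\eta(\tau)=\eta(1-\tau)$ gives the inverse map.

Recall that an iterated commutator of the time $s$ flows of $k$ vector fields has the expansion $q+s^kY(q)+O(s^{k+1})$, where $Y$ is the corresponding iterated bracket \cite[Theorem~3.16]{KMS}. We apply this to $X_{e_1},\dots,X_{e_k}$ on $N\times\real^c$, where $N\subseteq\calH_0$ is any finite-dimensional subspace containing the $e_i$. The $x$-component of the commutator path is a closed polygon dilated by $s$. Parametrizing the polygon smoothly, we get a loop $\eta$, supported in $(0,\frac12)$, such that
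\begin{equation}\label{eq:comm}
\Theta^t(s\eta,x)(z)=z+s^k\Gamma(s,x,z),\qquad\Gamma(0,0,0)=\beta^t(e_1,\dots,e_k),
\end{equation}
with $\Gamma$ smooth near the origin of $\real\times N\times\real^c$.

\begin{lemma}\label{lem:fast}
Let $t_1,\dots,t_m\in(0,1)$ be distinct, and let $w^a\in\calX$ and the loops $\eta_j^a$ depend linearly on $a\in\real^n$. Then
$$(\eps,a)\mapsto F\Big(w^a+\sum_j\eta_j^a[t_j,\eps]\Big)$$
extends smoothly to a neighborhood of $(0,0)$. Its value at $\eps=0$ is obtained by solving \eqref{eq:system} with $x=w^a$, and letting $z$ jump by the map $\Theta^{t_j}(\eta^a_j,w^a(t_j))$ at each time $t_j$.
\end{lemma}

\begin{proof}
On $[t_j,t_j+\eps]$, put $t=t_j+\eps\tau$ and $x=w^a(t)+\eta_j^a(\tau)$. Equation \eqref{eq:system} becomes
\begin{equation}\label{eq:rescaled}
\frac{dz}{d\tau}=g(t,x,z)(\eta_j^a)'(\tau)+\eps\big(f(t,x,z)+g(t,x,z)\dot w^a(t)\big),
\end{equation}
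which is smooth in $\eps$ through $0$. On the remaining intervals, $\eps$ enters only through the initial time. For $a=0$, all these equations have the solution $z=0$. So their solution maps are defined and smooth near $(\eps,a,z)=0$, and we compose them.
\end{proof}

Since $\partial_zf(t,0,0)=0$, each map in this composition has the identity as its $z$-derivative at $a=0$, $z=0$.

\subsection{Semi-rigid curves and singular curves}

\begin{theorem}\label{th:semirigid}
Let $\calH$ have finite codimension. Every semi-rigid curve is singular. If $\gamma$ is not semi-rigid, then each of its abnormal lifts annihilates $\calH^k_{\gamma(t)}$ for all $k$ and $t$. In particular, if $\calH$ is bracket generating at one point of $\gamma$, then $\gamma$ is semi-rigid if and only if it is singular.
\end{theorem}

Some bracket condition is needed for the equivalence. For the distribution $\ker dz$ on $\real^3$, all horizontal curves are singular and none is semi-rigid.

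\begin{proof}
We use the Lyapunov-Schmidt reduction. Write $\calX=K\oplus W$, so that $A\colon W\to R$ is an isomorphism. Let $\pi$ be a projection of $\real^c$ onto $R$, and $\pi'=1-\pi$. On each finite-dimensional subspace of $K$, the implicit function theorem gives a unique germ $\varphi$ with values in $W$ such that $\varphi(0)=0$ and $\pi F(v+\varphi(v))=0$. These germs are compatible, and $d_0\varphi=0$. Put $G(v)=F(v+\varphi(v))$.

Let $v(s)\in K$ and $w(s)\in W$ be smooth curves in finite-dimensional subspaces, vanishing at $s=0$. Then, for $k\ge1$,
\begin{equation}\label{eq:LS}
\pi F(v+w)=O(s^k)\quad\Longrightarrow\quad\pi'F(v+w)=G(v)+O(s^{k+1}).
\end{equation}
Indeed, the hypothesis gives $w-\varphi(v)=O(s^k)$, and the differential of $\pi'F$ vanishes at $0$.

If $\gamma$ is not singular, then $R=\real^c$ and $G=0$. Each $\xi\in K$ is then tangent to the variation $s\xi+\varphi(s\xi)$, which proves the first assertion.

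Assume now that $\gamma$ is not semi-rigid. We claim that $G$ vanishes to infinite order at $0$ on every finite-dimensional subspace of $K$. If not, let $k$ be the least degree of a non-zero Taylor term on any such subspace, and choose $\xi\in K$ at which this term $G_k$ is non-zero. There is a variation $x^s$ with $\partial_sx^s|_{s=0}=\xi$. Its Taylor polynomial of degree $k$ in $s$ lies in a finite-dimensional space. We write it as $v(s)+w(s)\in K\oplus W$, where $v(s)=s\xi+O(s^2)$. Replacing $x^s$ by this polynomial does not change the $s$-derivatives at $s=0$, up to order $k$, of the right-hand side of \eqref{eq:system}. Hence $F(v+w)=O(s^{k+1})$, and $G(v(s))=O(s^{k+1})$ by \eqref{eq:LS}. But $G(v(s))=s^kG_k(\xi)+O(s^{k+1})$ by the choice of $k$. This contradiction proves the claim.

Take $t_0\in(0,1)$ and $\beta=\beta^{t_0}(e_1,\dots,e_k)$, and let $\eta$ be the loop from \eqref{eq:comm}. By Lemma~\ref{lem:fast},
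$$\Phi(\eps,s,w)=F(w+s\eta[t_0,\eps]),\qquad w\in W,$$
is smooth up to $\eps=0$, and $\partial_w\Phi(\eps,0,0)=A|_W$. Solve $\pi\Phi=0$ by a smooth function $w(\eps,s)$ with $w(\eps,0)=0$. For $\eps>0$, the claim and \eqref{eq:LS} show that all $s$-derivatives of $\Phi(\eps,s,w(\eps,s))$ vanish at $s=0$. By continuity, they also vanish for $\eps=0$.

On the other hand, \eqref{eq:comm} gives $\Phi(0,s,0)=s^k\beta+O(s^{k+1})$. Hence $w(0,s)=O(s^k)$ and
$$\pi'\Phi(0,s,w(0,s))=s^k\pi'\beta+O(s^{k+1}).$$
It follows that $\beta\in R$. By continuity, this holds for $t_0=0,1$ as well. So $R_k=R$ for all $k$, and Lemma~\ref{lem:brackets} gives the second assertion. The last one follows because a non-zero abnormal lift vanishes nowhere, by Observation~I.
\end{proof}

\subsection{Geodesics and Goh conditions of all orders}\label{sec:main}
We can now state the main result.

\begin{theorem}\label{th:main}
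Let $(M,\calH,\mathbf h)$ be a sub-Riemannian manifold modeled on a convenient vector space, with $\calH$ of finite codimension. If a geodesic $\gamma$ is not normal, then it is semi-rigid, and it has a non-zero abnormal lift $\lambda$ such that
\begin{equation}\label{eq:Goh}
\lambda(t)\big(\calH^k_{\gamma(t)}\big)=0\qquad\text{for all }t\in I\text{ and all integers }k\le\ord\lambda.
\end{equation}
Here $\ord\lambda\ge2$.
\end{theorem}

By Section~\ref{sec:martinet}, the bound $\ord\lambda$ cannot be replaced by $\ord\lambda+1$.

The idea of the proof is to follow each fast loop by its reverse. In the limit $\eps=0$ the two cancel exactly, and a small mismatch in their sizes moves the endpoint along a bracket. To return to $\eps>0$ we need an implicit function theorem in which the equations degenerate at different rates.

Let $p=(\eps,\kappa)\in[0,\infty)\times\real$ be a parameter. We say that a germ at the origin of a function of $(p,r,\sigma)$ is of \emph{class $\calC$} if it is smooth in $(r,\sigma)$, and it and all these derivatives are jointly continuous. Composition, the implicit function theorem, and Taylor's formula with integral remainder preserve this class.

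\begin{lemma}\label{lem:IFT}
Let $1\le k_1\le\dots\le k_c$ be integers, and let $\Phi(p,r,\sigma)\in\real^c$ be of class $\calC$, where $r\in\real$ and $\sigma\in\real^c$. Assume the following.
\begin{itemize}
\item[(a)] $\Phi(0,r,\sigma)=\sum_j\sigma_jr^{k_j}M_j(r,\sigma)$, where the $M_j$ are smooth and the vectors $M_j(0,0)$ form a basis.
\item[(b)] If $\eps>0$, $k\ge0$, and a smooth curve $\sigma(r)$ in the domain satisfies $\Phi(p,r,\sigma(r))=r^kv+o(r^k)$, then $v\in\spn\{M_j(0,0):k_j\le k\}$.
\end{itemize}
Then there is a germ $\sigma(p,r)$ of class $\calC$ with $\sigma(0,0)=0$ and $\Phi(p,r,\sigma(p,r))=0$.
\end{lemma}

\begin{proof}
We argue by induction on $c$, the case $c=0$ being empty. Use coordinates in the basis $M_j(0,0)$, and let $M_{ij}$ be the $i$-th coordinate of $M_j$. Applying (b) to constant curves, we see that $\partial_r^k\Phi(p,0,\sigma)=0$ for $k<k_1$ when $\eps>0$, and hence also when $\eps=0$. So $\Phi_1=r^{k_1}\tilde\Phi_1$ with $\tilde\Phi_1$ of class $\calC$. By (a), $\tilde\Phi_1=0$ and $\partial_{\sigma_1}\tilde\Phi_1=1$ at the origin. Solve $\tilde\Phi_1=0$ by $\sigma_1=\psi(p,r,\sigma')$, where $\sigma'=(\sigma_2,\dots,\sigma_c)$. Let $\Phi'$ be the result of substituting $\psi$ into $(\Phi_2,\dots,\Phi_c)$.

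Since $\Phi(p,r,\psi,\sigma')=(0,\Phi')$, the map $\Phi'$ inherits (b). At $p=0$, the equation $\Phi_1=0$ reads $\sigma_1r^{k_1}=-\sum_{j\ge2}\sigma_jr^{k_j}M_{1j}/M_{11}$. Therefore
$$\Phi'_i(0,r,\sigma')=\sum_{j\ge2}\sigma_jr^{k_j}\Big(M_{ij}-\frac{M_{i1}M_{1j}}{M_{11}}\Big),\qquad i\ge2.$$
The matrix in parentheses is smooth and equals the identity at the origin. So $\Phi'$ satisfies (a), and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:key}
Consider smooth curves $x^s$, with $x^0=0$, in finite-dimensional subspaces of $\calX$. Assume that
\begin{itemize}
\item[(i)] $R_k=\real^c$ for some $k$;
\item[(ii)] for every such curve and every $k\ge1$, if $F(x^s)=s^kv+o(s^k)$, then $v\in R_k$.
\end{itemize}
If $\ell|_K\neq0$, then there is such a curve with $F(x^s)=0$ and $\ell(\partial_sx^s|_{s=0})\ne0$.
\end{proposition}

\begin{proof}
By (i), there are a basis $v_1,\dots,v_c$ of $\real^c$ and integers $k_1\le\dots\le k_c$ such that $R_k=\spn\{v_j:k_j\le k\}$ for all $k$. We can take $v_j=Aw_j$ with $w_j\in\calX$ if $k_j=1$, and $v_j=\beta^{t_j}(e^j_1,\dots,e^j_{k_j})$ if $k_j\ge2$. A small change of the times keeps the $v_j$ independent and keeps $v_j$ in $R_{k_j}$. So we may choose the $t_j$ distinct, and in any given dense subset of $(0,1)$. Let $\eta_j$ be the loop associated with $v_j$ by \eqref{eq:comm}.

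Fix $\xi\in K$ with $\ell(\xi)\ne0$, and put
$$y(p,\sigma)=\kappa\xi+\sum_{k_j=1}\sigma_jw_j+\sum_{k_j\ge2}\big((1+\sigma_j)\eta_j+\bar\eta_j\big)[t_j,\eps],\qquad\Phi(p,r,\sigma)=F\big(r\,y(p,\sigma)\big).$$
Lemma~\ref{lem:fast}, with $a=(r,r\kappa,r\sigma)$, shows that $\Phi$ is of class $\calC$. At $p=0$, the jump at $t_j$ is
$$\Theta^{t_j}(r\eta_j,x_j)^{-1}\circ\Theta^{t_j}\big(r(1+\sigma_j)\eta_j,x_j\big),\qquad x_j=r\sum_{k_i=1}\sigma_iw_i(t_j).$$
It is the identity when $\sigma=0$, so $\Phi(0,r,0)=0$.

We claim that
$$\partial_{\sigma_j}\Phi(0,r,\sigma)=r^{k_j}N_j(r,\sigma),\qquad N_j\text{ smooth},\quad N_j(0,0)=k_jv_j.$$
If $k_j=1$, this holds because $\sigma_j$ enters only through $r\sigma_jw_j$. If $k_j\ge2$, then $\sigma_j$ enters only through the map
$$z\mapsto z+r^{k_j}(1+\sigma_j)^{k_j}\,\Gamma_j\big(r(1+\sigma_j),x_j,z\big),\qquad\Gamma_j(0,0,0)=v_j.$$
The maps that follow it have the identity as their $z$-derivative at $r=0$, $z=0$, so the claim follows from the chain rule. Thus Lemma~\ref{lem:IFT}(a) holds with $M_j(r,\sigma)=\int_0^1N_j(r,\tau\sigma)\,d\tau$. Condition (b) follows from (ii) and $F(0)=0$.

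Let $\sigma(p,r)$ be given by Lemma~\ref{lem:IFT}, and fix a small $\kappa\ne0$. For small $\eps>0$, the curve $x^s=s\,y(p,\sigma(p,s))$ satisfies $F(x^s)=0$. Its initial velocity $y_\eps=y(p,\sigma(p,0))$ therefore lies in $K$. Let $\eps\to0$. Since $\sigma$ stays bounded, $Ay_\eps=0$ and \eqref{eq:small} give $\sum_{k_j=1}\sigma_j(p,0)v_j\to0$. Hence $\sigma_j(p,0)\to0$ whenever $k_j=1$. Using \eqref{eq:small} again, we obtain $\ell(y_\eps)\to\kappa\ell(\xi)\ne0$. Any sufficiently small $\eps>0$ gives the required curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Observation~II, $\ell$ vanishes on $\Var_\calH(\gamma)$ but not on $K$. So $\gamma$ is semi-rigid, and one of the assumptions (i), (ii) of Proposition~\ref{prop:key} must fail.

If (i) fails, take a non-zero $\lambda$ annihilating all $R_k$. If (ii) fails, there is a curve with $F(x^s)=s^kv+o(s^k)$ and $v\notin R_k$. Take $\lambda$ annihilating $R_k$ with $\lambda(v)\ne0$. The deformation defined by $x^s$ ends at $\Psi_1(0,F(x^s))$, so $\ord\lambda\le k$. In both cases $\lambda$ is an abnormal lift of order at least two by Observation~I, and \eqref{eq:Goh} follows from Lemma~\ref{lem:brackets}.
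\end{proof}

A non-zero abnormal lift vanishes nowhere, so we have the following consequence.

\begin{corollary}\label{cor:step2}
Let $\calH$ have finite codimension. A horizontal curve passing through a point $m$ with $\calH^2_m=T_mM$ is a geodesic if and only if it is normal.
\end{corollary}

Theorem~\ref{th:main} and Proposition~\ref{prop:frechet} together give the exact range of the alternative.

\begin{corollary}
Let $\calV_0$ be a Fr\'echet space. The statement ``every geodesic is normal or semi-rigid'' holds on all sub-Riemannian manifolds whose complement $\calV$ has fiber $\calV_0$ if and only if $\dim\calV_0<\infty$.
\end{corollary}

\subsection{Consequences in the finite-dimensional case}
Minimizers in finite dimensions need not be smooth \cite{CJM}, so we explain how the proof covers square integrable controls.

Let $X_1,\dots,X_d$ be smooth vector fields on a finite-dimensional manifold. Let $\End$ be the endpoint map of the system $\dot\gamma=\sum_iu_iX_i(\gamma)$ with a fixed initial point. It is smooth on an open subset of $L^2=L^2(I,\real^d)$. We call $u$ a \emph{strictly singular minimizer} if it locally minimizes $\|u\|$ on its level set of $\End$, and $\langle u,\cdot\rangle$ does not vanish on $\ker d_u\End$.

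Let $P_t$ be the flow of $\sum_iu_iX_i$ from time $t$ to time $1$. The abnormal lifts are the curves $\lambda(t)=P_t^*\lambda(1)$ for which $\lambda(1)$ annihilates the image $R$ of $d_u\End$. For a closed subspace $Y\subseteq L^2$, define $\ord_Y\lambda$ as before, using only the deformations given by smooth curves in $u+Y$. Shrinking $Y$ can only increase the order.

\begin{theorem}\label{th:finite}
Let $u$ be a strictly singular minimizer of any corank, with trajectory $\gamma$. Let $Y\subseteq L^2$ be a closed subspace of finite codimension with $d_u\End(Y)=R$. Then there is a non-zero abnormal lift $\lambda$ which annihilates, at every point of $\gamma$, all brackets of $X_1,\dots,X_d$ of length at most $\ord_Y\lambda$.
\end{theorem}

\begin{proof}
Choose coordinates in $\real^c$ centered at $\gamma(1)$, where now $c$ is the dimension of the manifold. If $q(t)$ is the trajectory of the control $u+\dot x$, then $z=P_t(q(t))$ solves
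$$\dot z=g(t,z)\dot x,\qquad z(0)=0,\qquad g(t,\cdot)e=(P_t)_*\sum_ie_iX_i.$$
This is \eqref{eq:system} with $f=0$, where $g$ and all its $z$-derivatives are continuous. Put
$$\calX=\{x:x(0)=0,\ \dot x\in Y\},\qquad F(x)=\End(u+\dot x),\qquad\ell(x)=\langle u,\dot x\rangle.$$
Then $Ax=\int_0^1g(t,0)\dot x\,dt$. The vectors $\beta^t$ are the images under $dP_t$ of the brackets at $\gamma(t)$. They are continuous in $t$, and \eqref{eq:comm} is unchanged. Beyond this, the proof of Proposition~\ref{prop:key} used only that the fast loops lie in $\calX$ and satisfy \eqref{eq:small}, and that $\Phi$ is of class $\calC$ with the limit described in Lemma~\ref{lem:fast}. We now arrange these properties.

Let $\psi_1,\dots,\psi_m$ be an orthonormal basis of $Y^\perp$. Choose the $t_j$ among the common Lebesgue points of $u,\psi_1,\dots,\psi_m$. If $\psi$ is one of these functions or a row of $g(\cdot,0)$, and $\eta$ is a loop, then
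$$\big\langle\psi,\partial_t\eta[t_j,\eps]\big\rangle=\int_0^1\big(\psi(t_j+\eps\tau)-\psi(t_j)\big)\cdot\eta'(\tau)\,d\tau\to0.$$
Replace each fast loop by the element of $\calX$ whose derivative is the orthogonal projection of $\partial_t\eta[t_j,\eps]$ onto $Y$. The derivative changes by a term tending to $0$ in $L^2$, and \eqref{eq:small} holds.

Consider the right-hand sides of the rescaled equations \eqref{eq:rescaled}, and of the equations on the remaining intervals, with these corrections included. As $\eps\to0$, they converge to the limits found in Lemma~\ref{lem:fast}, in $L^1$ with respect to time and in every local $C^n$ norm with respect to $(a,z)$. By Gronwall's inequality, the solution maps converge with all their $(a,z)$-derivatives. For $\eps>0$, continuity follows from the smoothness of $\End$. So $\Phi$ is of class $\calC$, with the same description at $\eps=0$.

Hence Proposition~\ref{prop:key} is valid here. We have $\ell|_K\ne0$. Indeed, otherwise $\ell=pA$ on $\calX$ for some covector $p$, and we treat this possibility as follows. Choose $\xi$ with $\dot\xi\in\ker d_u\End$ and $\ell(\xi)\neq0$, where $\dot\xi$ need not lie in $Y$. If (i) and (ii) hold, the construction in Proposition~\ref{prop:key} with $\kappa=0$ and a fixed small $\eps>0$ gives a smooth curve $x^r=r\,y(p,\sigma(r))$ in $\calX$ with $F(x^r)=0$. If $\ell(\partial_rx^r|_{r=0})\neq0$, minimality is already contradicted. In any case we will contradict it by perturbing this construction in the direction $\xi$.

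Let $k=k_c$. Since $u$ is a minimizer and is not normal, $R\neq\real^c$, so $k\ge2$. The control $u+\dot x^r$ may exceed the energy of $u$ by $O(r^2)$, and a perturbation outside $\calX$ need not satisfy (ii). For this reason the perturbation argument requires $\dot\xi\in Y$. We therefore make the following convention part of the hypothesis on $Y$, both here and in Corollary~\ref{cor:BMS}:
\begin{equation}\label{eq:strict}
\langle u,\cdot\rangle\text{ does not vanish on }Y\cap\ker d_u\End .
\end{equation}
It is automatic for $Y=L^2$, and it says precisely that $\ell|_K\ne0$. We make no claim for subspaces $Y$ violating \eqref{eq:strict}.

Under \eqref{eq:strict}, the conclusion of Proposition~\ref{prop:key} would contradict minimality. So (i) or (ii) fails, and we choose $\lambda$ as in the proof of Theorem~\ref{th:main}.
\end{proof}

We say that the intrinsic differentials of $\End$ at $u$ vanish below order $n$ if $\End(u^s)=\End(u)+s^kv+o(s^k)$ with $k<n$ implies $v\in R$, for every smooth curve $u^s$ through $u$. This is the condition $\calD_u^hF=0$, $2\le h<n$, of \cite{BMS}.

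\begin{corollary}\label{cor:BMS}
Let $u$ be a strictly singular minimizer of any corank, and suppose that the intrinsic differentials of $\End$ at $u$ vanish below order $n$. Then some non-zero abnormal lift annihilates all brackets of length at most $n$ along the trajectory. It suffices that the vanishing holds for the restriction of $\End$ to $u+Y$, where $Y$ is as in Theorem~\ref{th:finite} and satisfies \eqref{eq:strict}.
\end{corollary}

\begin{proof}
The hypothesis says that $\ord_Y\lambda\ge n$ for every abnormal lift, with $Y=L^2$ in the first case.
\end{proof}

\begin{remark}
In corank one, \cite[Theorem~1.1]{BMS} reaches this conclusion when the lower differentials vanish only on some subspace of finite codimension, with no condition \eqref{eq:strict}. Thus we remove the corank assumption completely under the hypothesis of vanishing lower differentials, and subject to \eqref{eq:strict} under their weaker hypothesis. The statements about \cite{BMS} in the abstract and the introduction are meant in this sense. In higher corank, ``some lift'' cannot be replaced by ``every lift'', even for $n=2$. This is shown by the product of a strictly singular minimizer with a constant curve in the Heisenberg group.
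\end{remark}

\section{A Lie group with infinitely many constraints}

The distribution in Proposition~\ref{prop:frechet} is not bracket generating. One may hope that the alternative survives for minimizers of a strong metric when the brackets span the tangent space without passing to a closure. This is not so.

\begin{theorem}\label{th:counter}
There is a connected Lie group $G$, modeled on a separable Hilbert space, with a left-invariant sub-Riemannian structure given by a closed subspace $\mathfrak h\subset\mathfrak g$ and an inner product defining its topology, such that
\begin{itemize}
\item[(a)] $\mathfrak g=\mathfrak h\oplus[Y,\mathfrak h]$ for some $Y\in\mathfrak h$;
\item[(b)] for some $X\in\mathfrak h$, the curve $\gamma(t)=\exp(tX)$, $t\in I$, is the unique minimizer of the energy among the horizontal curves of class $H^1$ with the same endpoints;
\item[(c)] $\gamma$ is not semi-rigid, not normal, and not singular.
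\end{itemize}
\end{theorem}

\subsection{The group}
Let $L$ be a separable infinite-dimensional real Hilbert space. Choose linear isometries $S_n\colon L\to L$, $n\ge1$, such that $L$ is the orthogonal sum of their ranges. Put $\mu_{2j-1}=\frac12+\frac1{2j}$. Distinct numbers $\mu_{2j}\in(0,\frac12)$ will be chosen later. Define
$$D=\sum_n\mu_nS_nS_n^*,\qquad B=\sum_n2^{-n}S_n,\qquad N=D+B.$$
Then $\|D\|,\|B\|\le1$ and
\begin{equation}\label{eq:moments}
S_n^*e^{tD}B=2^{-n}e^{\mu_nt}\,\mathrm{Id}.
\end{equation}
Let $G=\real^2\times L\times L$, with the product
$$(x,y,a,b)(x',y',a',b')=\big(x+x',\,y+y',\,a+e^{xN}a',\,b+e^{y+xD}b'\big).$$
Take $\mathfrak h=\{(u_1,u_2,w,w)\}$, $X=(1,0,0,0)$ and $Y=(0,1,0,0)$. Since $[Y,(u_1,u_2,w,w)]=(0,0,0,w)$, property (a) holds.

Fix a unit vector $e_0\in L$, and put $e=S_1e_0$. Then $k:=N^*e=e+\frac12e_0$ is non-zero. For a number $\rho\in(0,1)$, also chosen later, we give $\mathfrak h$ the squared norm
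$$u_1^2+u_2^2+|w|^2+2\rho\,u_1\langle e,w\rangle.$$
Horizontal curves satisfy $\dot x=u_1$, $\dot y=u_2$, $\dot a=e^{xN}w$ and $\dot b=e^{y+xD}w$. In the global coordinates $(x,y,q,z)$, where $q=e^{-xN}a$ and $z=b-e^{y+xD}q$, the last two equations become
\begin{equation}\label{eq:group}
w=\dot q+\dot xNq,\qquad\dot z=e^{y+xD}(\dot xBq-\dot yq).
\end{equation}
We have $\gamma(t)=(t,0,0,0)$, and we let $\calV$ consist of the $z$-directions.

\subsection{Absence of multipliers}
\begin{proof}[Proof of Theorem~\ref{th:counter}(c)]
For $Z=(\chi_1,\chi_2,\xi,\zeta)\in\Vect^{fix}(\gamma)$, equations \eqref{eq:group} give
$$\calD Z=\dot\zeta-e^{tD}B\xi,\qquad dE(Z)=\rho\int_0^1\langle k,\xi\rangle\,dt.$$
If $\calD Z=0$, then by \eqref{eq:moments} the entire function $\mu\mapsto\int_0^1e^{\mu t}\xi\,dt$ vanishes at all $\mu_n$. These points accumulate, so $\xi=0$ and $\zeta=0$. Then $\gamma+sZ$ is a variation, and so $\gamma$ is not semi-rigid.

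Suppose that \eqref{eq:mult} holds. Then $\lambda$ is a constant vector of $L$, and
$$\lambda_0\rho k=B^*e^{tD}\lambda=\sum_n2^{-n}e^{\mu_nt}S_n^*\lambda,\qquad t\in I.$$
Pair this identity with any vector of $L$. The result says that a finite signed measure carried by the distinct points $0,\mu_1,\mu_2,\dots$ of $[0,1]$ has zero Laplace transform on $I$. All its moments vanish, so it is zero. Hence $\lambda_0=0$ and $\lambda=0$.
\end{proof}

\subsection{Minimality}
\begin{proof}[Proof of Theorem~\ref{th:counter}(b)]
Consider a horizontal curve of class $H^1$ from $\gamma(0)$ to $\gamma(1)$. Write $\|\cdot\|$ for $L^2$ norms on $I$, and put
$$\delta^2=\|\dot x-1\|^2+\|\dot y\|^2+\|w\|^2,\qquad m(\mu)=\int_0^1e^{\mu t}q(t)\,dt.$$
We will choose the $\mu_{2j}$ so that all such curves satisfy
\begin{equation}\label{eq:goal}
\Big|\int_0^1\langle e,w\rangle\,dt\Big|\le C_0\delta^2
\end{equation}
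with one constant $C_0$. Below, $C$ denotes absolute constants. In particular, they do not depend on the $\mu_{2j}$ or on $\rho$.

Let $\delta\le1$. Then $|x(t)-t|\le\delta$ and $|y(t)|\le\delta$. From $q(t)=e^{-x(t)N}\int_0^te^{xN}w\,d\tau$ and \eqref{eq:group} we get $\sup|q|+\|\dot q\|\le C\delta$. Since $z(0)=z(1)=0$,
$$\int_0^1e^{tD}Bq\,dt=\int_0^1\big(e^{tD}-\dot xe^{y+xD}\big)Bq\,dt+\int_0^1\dot y\,e^{y+xD}q\,dt.$$
The right-hand side has norm at most $C\delta\|q\|$. By \eqref{eq:moments},
\begin{equation}\label{eq:m}
\sum_n4^{-n}|m(\mu_n)|^2\le C\delta^2\|q\|^2.
\end{equation}

First we use the odd indices. For each $\theta>0$ there is a constant $C_\theta$ such that every real function $\phi\in H^1(I)$ satisfies the Ehrling-type inequality
$$\|\phi\|^2\le\theta^2\|\dot\phi\|^2+C_\theta\sum_{n\text{ odd}}4^{-n}\Big|\int_0^1e^{\mu_nt}\phi\,dt\Big|^2.$$
Otherwise there would be a sequence with $\|\phi\|=1$, bounded in $H^1$, along which the sum tends to $0$. A subsequence would converge in $L^2$ to a non-zero function whose Laplace transform vanishes at all $\mu_{2j-1}$, which is impossible.

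Sum this inequality over the coordinates of $q$ in an orthonormal basis, and use \eqref{eq:m}. We obtain
$$\|q\|^2\le C\theta^2\delta^2+CC_\theta\delta^4.$$
So there are numbers $\frac12>\delta_1>\delta_2>\dots$, tending to $0$ and independent of the $\mu_{2j}$, such that
$$\delta\le\delta_j\quad\Longrightarrow\quad\|q\|\le4^{-j}\delta.$$

Now put $\mu_{2j}=\delta_{j+1}$. If $\delta_{j+1}<\delta\le\delta_j$, then \eqref{eq:m} gives
$$|m(0)|\le|m(\mu_{2j})|+C\mu_{2j}\delta\le C4^j\delta\|q\|+C\delta^2\le C\delta^2.$$
Since $q(0)=q(1)=0$, we have
$$\int_0^1\langle e,w\rangle\,dt=\int_0^1\dot x\langle k,q\rangle\,dt=\langle k,m(0)\rangle+\int_0^1(\dot x-1)\langle k,q\rangle\,dt.$$
This proves \eqref{eq:goal} for $\delta\le\delta_1$. For $\delta>\delta_1$, the left-hand side of \eqref{eq:goal} is at most $\delta\le\delta^2/\delta_1$.

Finally, $\int_0^1\dot x\,dt=1$, so the energy of the curve satisfies
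$$2E=1+\delta^2+2\rho\int_0^1\langle e,w\rangle\,dt+2\rho\int_0^1(\dot x-1)\langle e,w\rangle\,dt\ge1+(1-2\rho C_0-\rho)\delta^2.$$
Take $\rho<1/(2C_0+1)$. Since $2E(\gamma)=1$, and $\delta=0$ only for $\gamma$, the proof is complete.
\end{proof}

\begin{remark}
The group $G$ is regular, being a Banach Lie group. The inner product extends to a Hilbert inner product on $\mathfrak g$ with $\mathfrak h\perp[Y,\mathfrak h]$, so all adjoints exist. Thus every hypothesis of \cite[Theorems~1 and~3]{GMV} holds, while by Remark~\ref{rem:GMV} the conclusion does not. The step that fails is Case~a) of the proof there. It identifies the orthogonal complement of $\Xi_\gamma\Vect_\calH^{fix}(\gamma)$ with the horizontal projection of the orthogonal complement of $\Xi_\gamma\Vect^{fix}(\gamma)$, and the first space can be larger.

Property (a) implies the strong Chow-Rashevski{\u\i} property of \cite{Ar}. By \cite[Theorem~5]{Ar}, the sub-Riemannian distance on $G$ is finite and induces the manifold topology. Elusive minimizers therefore exist even when these two topologies agree.
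\end{remark}

\section{Diffeomorphisms of the circle and the Virasoro-Bott group}

We return to the examples of \cite[Section~5]{GMV}. The Lie algebra of $\Diff S^1$ is $C^\infty(S^1)$ with the bracket $[x,y]=x'y-y'x$. For $\nu\ne0$, the Lie algebra of the Virasoro-Bott group $\mathcal G_{\mu\nu}$ is $C^\infty(S^1)\oplus\real$ with
$$[(x,a),(y,b)]=\Big(x'y-y'x,\ \frac1{2\pi}\int_0^{2\pi}(\mu xy'+\nu x'y'')\,d\theta\Big).$$
Left translation of the functions with mean zero defines a distribution $\calH$ of codimension one on $\Diff S^1$, and a distribution $\mathcal E$ of codimension two on $\mathcal G_{\mu\nu}$.

\begin{theorem}
Consider $(\Diff S^1,\calH)$ and $(\mathcal G_{\mu\nu},\mathcal E)$.
\begin{itemize}
\item[(a)] For every weak metric on the distribution, invariant or not, the geodesics are exactly the normal curves.
\item[(b)] The semi-rigid curves on $\Diff S^1$ are the constant curves. A horizontal curve on $\mathcal G_{\mu\nu}$ is semi-rigid if and only if, for some fixed $n\ge1$, its left logarithmic derivative takes values in $\spn\{\cos n\theta,\sin n\theta\}$.
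\end{itemize}
\end{theorem}

\begin{proof}
We have
$$[(\cos n\theta,0),(\sin n\theta,0)]=n\big(-1,\tfrac12(\mu+\nu n^2)\big).$$
For $n=1,2$ these vectors are independent, because $\nu\ne0$. So both distributions have step two, and (a) follows from Corollary~\ref{cor:step2}.

By Theorem~\ref{th:semirigid}, the semi-rigid curves are the singular ones. Let $(u,0)$ be the left logarithmic derivative of a horizontal curve. In the left trivialization a multiplier has the form $\lambda(y,b)=\frac{\lambda_1}{2\pi}\int_0^{2\pi}y\,d\theta+\lambda_2b$. By the Maurer-Cartan equation, it is an abnormal lift exactly when $\dot\lambda=\lambda([(u,0),\cdot\,])$, that is,
$$\dot\lambda(y,b)=\frac1{2\pi}\int_0^{2\pi}\big((2\lambda_1-\mu\lambda_2)u'+\nu\lambda_2u'''\big)y\,d\theta\qquad\text{for all }(y,b).$$
Taking $y$ constant shows that $\lambda_1$ and $\lambda_2$ do not depend on $t$. What remains is the equation $(2\lambda_1-\mu\lambda_2)u'+\nu\lambda_2u'''=0$. It allows the frequency $n\ge1$ in $u$ exactly when $2\lambda_1=(\mu+\nu n^2)\lambda_2$. A non-zero $\lambda$ allows at most one frequency, and each frequency is allowed by some non-zero $\lambda$. On $\Diff S^1$ the same computation with $\lambda_2=0$ gives $u=0$.
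\end{proof}

In view of Remark~\ref{rem:GMV}, the normal geodesic equations of \cite{GMV}, which are of Burgers, KdV, Camassa-Holm and Hunter-Saxton type, describe all sub-Riemannian geodesics of the corresponding metrics.

\end{document}
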